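\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{\bf Uniform bounds for homeomorphisms of the torus\\
by a winding number argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a homeomorphism of the torus, homotopic to the identity, whose
rotation set has interior. We give a short proof that the displacement of
any point under $n$ iterates of a lift of $f$ stays at a uniformly bounded
distance from $n$ times the rotation set. This theorem is due to
Addas-Zanata for $C^{1+\epsilon}$ diffeomorphisms and to Le Calvez and Tal
for homeomorphisms. Their proofs use invariant manifolds and forcing theory,
respectively. Ours uses Franks' theorem on periodic orbits and winding
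numbers in the plane. The known consequences, including Boyland's
conjecture for the torus, follow in a few lines.
\end{abstract}

\section{Introduction and main results}

How far can an orbit get ahead of the motion predicted by rotation theory?
On the circle the answer goes back to Poincar\'e. If $F$ lifts an
orientation preserving circle homeomorphism and has rotation number
$\omega$, then $|F^n(x)-x-n\omega|<1$ for all $x$ and $n$. On the torus the
rotation number is replaced by a set of vectors, and the answer depends on
the shape of this set. We first fix the terminology.

\medskip
\noindent{\bf Notation and definitions.}
\begin{enumerate}
\item $\T^2=\R^2/\Z^2$, and $\mathrm{Homeo}_0(\T^2)$ is the set of its
homeomorphisms that are homotopic to the identity. A lift of
$f\in\mathrm{Homeo}_0(\T^2)$ to the plane is denoted by $F$. It commutes with
integer translations, so $F-\mathrm{Id}$ is a continuous function on $\T^2$.

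\item The rotation set of $F$ is
\[
\rho(F)=\bigcap_{i\ge1}\overline{\bigcup_{n\ge i}
\Big\{\frac{F^n(x)-x}{n}:x\in\R^2\Big\}}.
\]
It is compact and convex, and $\rho(F^q-p)=q\rho(F)-p$ for integers $q\ge1$
and $p\in\Z^2$, see \cite{MZ}.

\item For a unit vector $v$ we put
$h(v)=\max\{\langle\omega,v\rangle:\omega\in\rho(F)\}$. The line
$\{\langle\cdot,v\rangle=h(v)\}$ is the supporting line of $\rho(F)$ with
outward normal $v$. A point of $\rho(F)$ is a vertex if it lies on two
different supporting lines.

\item The rotation vector of an $f$-invariant Borel probability $\mu$ is
$\rho(\mu)=\int(F-\mathrm{Id})\,d\mu$. It belongs to $\rho(F)$, see
\cite{MZ}.
\end{enumerate}

The rotation set is a point, a segment, or a set with interior. For a point
there is no analogue of Poincar\'e's bound: Koropecki and Tal \cite{KT1}
constructed a smooth area preserving map with $\rho(F)=\{0\}$ and unbounded
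orbits. D\'avalos \cite{Da} obtained a bound in the direction normal to a
segment with rational endpoints in the boundary of $\rho(F)$. When $\rho(F)$
has interior, a single bound holds in all directions.

\begin{theorem}\label{main}
Let $f\in\mathrm{Homeo}_0(\T^2)$ and suppose that $\rho(F)$ has interior.
There is $M_f>0$ with the following property. If $\omega\in\partial\rho(F)$
and $v$ is the outward unit normal of any supporting line at $\omega$, then
\[
\langle F^n(x)-x-n\omega,\,v\rangle\le M_f
\qquad\text{for all $x\in\R^2$ and all integers $n>0$.}
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Since $\langle\omega,v\rangle=h(v)$, the theorem says that
$\langle F^n(x)-x,v\rangle\le nh(v)+M_f$ for every unit vector $v$.
Equivalently, $F^n(x)-x$ is within distance $M_f$ of $n\rho(F)$.
\item One constant works on a whole $C^0$ neighbourhood of $f$. This is
explained at the end of Section~\ref{sec:main}.
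\end{itemize}

Theorem~\ref{main} was proved for $C^{1+\epsilon}$ diffeomorphisms by
Addas-Zanata \cite[Theorem~1]{AZ}. His starting point is a theorem from
\cite{AZ0}, based on Nielsen--Thurston theory and Pesin theory, which
provides a periodic saddle whose unstable manifold crosses all integer
translates of its stable manifold. Le Calvez and Tal \cite[Theorem~D]{LT}
removed the smoothness assumption. They use maximal isotopies, transverse
Brouwer foliations and their forcing theory for transverse trajectories.
Versions in higher genus appear in \cite{GT,Gu}.

The contribution of this paper is the proof, which needs none of these
theories. It consists of a lemma that fixes a time scale, a lemma on winding
numbers, and a page of estimates. For completeness we also derive the two
applications given in \cite{AZ} and extended to homeomorphisms in \cite{LT}.
The first, applied to Lebesgue measure, is the strong form of Boyland's
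conjecture.

\begin{theorem}\label{boyland}
Let $f\in\mathrm{Homeo}_0(\T^2)$ and suppose that $\rho(F)$ has interior. If
$\mu$ is an invariant probability with full support, then $\rho(\mu)$ is an
interior point of $\rho(F)$.
\end{theorem}

\begin{corollary}\label{vertex}
Let $f\in\mathrm{Homeo}_0(\T^2)$, suppose that $\rho(F)$ has interior, and
let $\mu$ be an invariant probability. If $\rho(\mu)$ is a vertex of
$\rho(F)$, then $\|F^n(x)-x-n\rho(\mu)\|$ is bounded, uniformly over $n>0$
and over the lifts $x$ of points of $\operatorname{supp}\mu$. If some
supporting line meets $\rho(F)$ only at $\rho(\mu)$, then
$(F^n(x)-x)/n\to\rho(\mu)$ for all such $x$.
\end{corollary}

Section~2 states the results that we quote and describes the argument
informally. Section~3 contains the proofs.

\section{A classical result and the idea of the proof}

Besides the basic properties of $\rho(F)$ listed above, the proof of
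Theorem~\ref{main} quotes two facts. One is that homotopic homeomorphisms of
the torus are isotopic \cite{Ep}. The other is the following.

\begin{theorem}[Franks \cite{Fr}]\label{franks}
Let $f\in\mathrm{Homeo}_0(\T^2)$ and let $r\in\mathbb{Q}^2$ be an interior
point of $\rho(F)$. Then there are $z\in\R^2$ and an integer $q\ge1$ such
that $qr\in\Z^2$ and $F^q(z)=z+qr$.
\end{theorem}

Here is the idea. Assume that $0$ is interior to $\rho(F)$, and picture $v$
as pointing to the right. Fix a speed $c>h(v)$ and take an orbit segment that
gets ahead of uniform motion at speed $c$ by the largest possible amount $M$.
If this segment can be joined to a second copy of itself with a loss of at
most $C$, then $2M-C\le M$, and so $M\le C$.

To join the copies, attach a ray pointing left to the start of the first one
and push it forward. This gives a curve $\alpha$, ending at a point $a$ of
the first copy. Attach a ray pointing right to the end of the second one and
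pull it back. This gives a curve $\beta$, starting at a point $b$ of the
second copy. Any point of $\alpha\cap\beta$ lies on an orbit of the kind we
want.

By maximality, $a$ is almost the rightmost point of $\alpha$, the point $b$
is almost the leftmost point of $\beta$, and both move quickly to the right.
We place the copies so that $a$ is near the origin at time $0$ and $b$ is
near the origin at a large fixed time $L$. If $\alpha$ and $\beta$ were
disjoint, one of them would pass above the other. Now watch an orbit that
drifts upwards and is near the origin at time $L/2$. It is overtaken first
by $a$, which passes above it, and then by $b$, which passes below it. This
forces $\alpha$ to pass above $\beta$. An orbit that drifts downwards forces
the opposite. Theorem~\ref{franks} supplies both orbits, so the curves meet.

Some of these ideas have a history. Turning a large deviation into an even
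faster orbit by concatenation is the strategy of both \cite{AZ} and
\cite{LT}. The curves $\alpha$ and $\beta$ are finite-time relatives of the
unbounded connected sets of points that stay in a half-plane, which go back
to Birkhoff and are used on the torus in \cite{KT2}. Orbits with different
speeds are used to force crossings in the annulus in \cite{PPS}.
Intersections of stable and unstable continua are obtained from
pseudo-Anosov models in \cite{GST}. To our knowledge, Lemma~\ref{cross} and
its application to a maximal segment are new.

\section{Proofs}

Lift an isotopy from the identity to $f$, and add $tw$ to the lift for a
suitable $w\in\Z^2$. This gives an isotopy $(F_t)_{t\in[0,1]}$ from
$\mathrm{Id}$ to $F$ that commutes with integer translations. Extend it to
all $t\ge0$ by $F_{t+1}=F_t\circ F$, and write
\[
x_t=F_t(x).
\]
Fix $K\ge2$ with $K>3\max\{\|x_t-x\|:x\in\R^2,\ 0\le t\le1\}$. Then
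\begin{equation}\label{speed}
\|x_t-x_s\|\le K(|t-s|+1)\qquad\text{for all $x\in\R^2$ and $s,t\ge0$,}
\end{equation}
and in particular $h\le K$.

The set $\rho(F)$ is a decreasing intersection of compact sets. So, given
$\delta>0$, all the vectors $(F^n(x)-x)/n$ with $n$ large are within $\delta$
of $\rho(F)$. Together with (\ref{speed}), this gives a constant $C_\delta$
such that
\begin{equation}\label{sublinear}
\langle x_t-x_s,v\rangle\le(t-s)(h(v)+\delta)+C_\delta
\end{equation}
for all $x\in\R^2$, all $0\le s\le t$ and all unit vectors $v$.

\subsection{Auxiliary results}

The first lemma chooses the time $L$ and an error $E$ that is small compared
with it.

\begin{lemma}\label{scale}
Suppose that $\rho(F)$ contains the disc of radius $2$ centred at $0$. For
every large enough integer $L$, the number $E=L/(20K)$ is at least $2$ and
the following hold.
\begin{enumerate}
\item[(a)] $\langle x_t-x_s,v\rangle\le(t-s)h(v)+E$ for all $x\in\R^2$, all
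$0\le s\le t\le L$ and all unit vectors $v$.
\item[(b)] For every unit vector $u$ there is $z\in\R^2$ such that
$\|z_t-(t-L/2)u\|\le E$ for all $t\in[0,L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=1/(40K)$, so that $E=2\delta L$. By (\ref{sublinear}), (a) holds
as soon as $\delta L\ge C_\delta$.

Choose finitely many rational vectors $r$ of norm less than $2$ such that
every unit vector is within $\delta$ of one of them. For each $r$,
Theorem~\ref{franks} gives a point $y$ for which $t\mapsto y_t-tr$ is
periodic. Let $C$ bound the norms of these finitely many functions. Given
$u$, take such a pair $r,y$ with $\|r-u\|\le\delta$, and put $z=y+w$, where
$w\in\Z^2$ is within distance $1$ of $-Lu/2$. For $t\in[0,L]$ we get
$\|z_t-(t-L/2)u\|\le C+\delta L+1$. So (b) holds as soon as
$\delta L\ge C+1$.
\end{proof}

The second lemma contains all the topology. Fix a unit vector $v$ and write
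$\xi(x)=\langle x,v\rangle$. Once a unit vector $u\perp v$ is chosen, we say
that $y$ is \emph{directly above} $y'$, and that $y'$ is \emph{directly
below} $y$, if $y-y'$ is a positive multiple of $u$. We use repeatedly that
a continuous map from a convex set to $\R^2\setminus\{0\}$ has a continuous
argument.

\begin{lemma}\label{cross}
Let $L>0$ and let $\alpha,\beta:[0,\infty)\to\R^2$ be paths such that
$\alpha$ is unbounded and $\xi(\beta(s))\to+\infty$. Put $a=\alpha(0)$ and
$b=\beta(0)$, and suppose that $\xi(b_t)<\xi(a_t)$ for all $t\in[0,L]$.
Suppose also that, for each of the two unit vectors $u\perp v$, there is a
point $z$ such that:
\begin{enumerate}
\item[(i)] $\xi(\alpha(s))<\xi(z)$ and $\xi(F_L(\beta(s)))>\xi(z_L)$ for all
$s\ge0$;
\item[(ii)] for $t\in[0,L]$, the point $a_t$ is never directly below $z_t$;
\item[(iii)] for $t\in[0,L]$, the point $b_t$ is never directly above $z_t$.
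\end{enumerate}
Then $\alpha$ and $\beta$ intersect.
\end{lemma}

\begin{proof}
Assume that they are disjoint, and put $P(t,s)=F_t(\beta(s))$. We measure
angles so that $v$ has argument $0$ and $u$ has argument $\pi/2$.

\smallskip
\emph{The angle seen from $a_t$.} As $a$ is not on $\beta$, the vector
$P(t,s)-a_t$ has a continuous argument $\theta(t,s)$ on
$[0,L]\times[0,\infty)$. Normalize it so that $|\theta(0,s)|<\pi/2$ for all
large $s$. Since $\xi(b_t)<\xi(a_t)$, the number $\theta(t,0)$ never lies in
$[-\pi/2,\pi/2]$. Replacing $u$ by $-u$ changes the sign of $\theta$, so we
may choose $u$ such that
\begin{equation}\label{side1}
\theta(t,0)>\pi/2\qquad\text{for all }t\in[0,L].
\end{equation}
Let $z$ be the point given for this $u$. Take $S$ so large that
$|\theta(0,S)|<\pi/2$ and $\xi(P(t,S))>\xi(z_t)$ for all $t\in[0,L]$, which
is possible by (\ref{speed}). We claim that, for $s\in[0,S]$,
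\begin{equation}\label{side2}
\xi(\beta(s))=\xi(z)\quad\Longrightarrow\quad|\theta(0,s)|<\pi/2 .
\end{equation}
Indeed, close $\beta|_{[s,S]}$ into a loop with a straight segment. By (i)
this segment misses $\alpha$, so the whole loop does. As $\alpha$ is
connected and unbounded, the loop has winding number zero around $a$. Hence
$\theta(0,s)$ can be computed from $\theta(0,S)$ by following the segment.
The segment lies in $\{\xi>\xi(a)\}$, so along it the argument stays in
$(-\pi/2,\pi/2)$. This proves (\ref{side2}).

\smallskip
\emph{The angle seen from $z_t$.} By (i), $z$ is not on $\beta$, so
$P(t,s)-z_t$ has a continuous argument $\psi(t,s)$ on the rectangle
$R=[0,L]\times[0,S]$. On the two adjacent sides $t=L$ and $s=S$ we have
$\xi(P(t,s))>\xi(z_t)$. We can therefore normalize $\psi$ so that
\begin{equation}\label{side3}
|\psi|<\pi/2\qquad\text{on the sides $t=L$ and $s=S$.}
\end{equation}
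By (iii), $\psi(t,0)$ then stays in $(-3\pi/2,\pi/2)$. Since
$\xi(b)<\xi(a)<\xi(z)$, it follows that
\begin{equation}\label{corner}
\psi(0,0)<-\pi/2 .
\end{equation}

\emph{The two angles together.} Consider the map
\[
W=(\psi+\pi/2,\ \theta-\pi/2):R\to\R^2 .
\]
At a zero of $W$, the point $P(t,s)$ would be directly below $z_t$ and
directly above $a_t$, contradicting (ii). So $W$ has a continuous argument
$\gamma$ on $R$, in the usual coordinates of $\R^2$. By (\ref{side3}) we may
take $|\gamma(L,S)|<\pi/2$. Now go from $(L,S)$ to $(0,0)$ along the boundary
of $R$ in the two possible ways.
\begin{itemize}
\item On the sides $t=L$ and $s=0$, the map $W$ avoids the ray
$\{0\}\times(-\infty,0]$, by (\ref{side3}) and (\ref{side1}). Hence
$\gamma(0,0)>-\pi/2$.
\item On the sides $s=S$ and $t=0$, the map $W$ avoids the ray
$\{0\}\times[0,\infty)$, by (\ref{side3}) and (\ref{side2}). Hence
$\gamma(0,0)<\pi/2$.
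\end{itemize}
Thus the first coordinate of $W(0,0)$ is positive, which contradicts
(\ref{corner}).
\end{proof}

The last lemma is a consequence of Theorem~\ref{main} and is needed only for
the applications. It appears in \cite{AZ,LT}, where it is deduced from
Atkinson's lemma. We use a standard device of ergodic optimization instead,
compare \cite{Mo}.

\begin{lemma}\label{support}
Suppose that $\rho(F)$ has interior. Let $\mu$ be an invariant probability
and $v$ a unit vector with $\langle\rho(\mu),v\rangle=h(v)$. If $x$ lifts a
point of $\operatorname{supp}\mu$, then
\[
|\langle F^n(x)-x-n\rho(\mu),v\rangle|\le M_f\qquad\text{for all }n>0.
\]
\end{lemma}

\begin{proof}
The functions $\phi_n=\langle F^n-\mathrm{Id},v\rangle-nh(v)$ on $\T^2$ are
the Birkhoff sums of $\phi_1$, and $\int\phi_1\,d\mu=0$. By
Theorem~\ref{main}, the Borel function $U=\sup_{n\ge0}\phi_n$ satisfies
$0\le U\le M_f$. Moreover $U\ge\phi_1+U\circ f$. Both sides have the same
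integral, so they are equal $\mu$-almost everywhere. Hence
$|\phi_n|=|U-U\circ f^n|\le M_f$ almost everywhere. As $\phi_n$ is continuous,
$|\phi_n|\le M_f$ on $\operatorname{supp}\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

Choose $q\ge1$ and $p\in\Z^2$ such that $\rho(F^q-p)=q\rho(F)-p$ contains the
disc of radius $2$ centred at $0$. If the theorem holds for $F^q-p$ with a
constant $M'$, then division of $n$ by $q$ shows that it holds for $F$ with
the constant $M'+2q\max\|F-\mathrm{Id}\|$. So we may assume that $\rho(F)$
itself contains this disc. Then $2\le h\le K$. Fix $L$ and $E$ as in
Lemma~\ref{scale}, and recall that $E\ge2$ and $L=20KE$.

Fix a unit vector $v$ and a number $c>h(v)$, and write
$\xi=\langle\cdot,v\rangle$. For $y\in\R^2$ and an integer $k\ge0$, define the
\emph{excess}
\[
e(y,k)=\xi(F^k(y))-\xi(y)-kc .
\]
It is continuous and $\Z^2$-periodic in $y$. By (\ref{sublinear}), it tends
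to $-\infty$ uniformly as $k\to\infty$. So it attains a maximum $M=e(x,n)$.
We will prove that
\begin{equation}\label{goal}
M\le Lc .
\end{equation}
This gives $\xi(F^k(y)-y)\le(k+L)c$ for all $y$ and $k$. Letting $c$ decrease
to $h(v)$, we obtain the theorem with $M_f=LK$, which does not depend on $v$.

If $n\le L$, then $M\le E\le Lc$ by Lemma~\ref{scale}(a). So assume that
$m=n-L>0$.

\medskip
\emph{Step 1: two copies of the maximal segment.} Every integer translate of
$x$ also realizes the maximum. Replace $x$ by such a translate, and choose a
second one $b$, so that the points $a=F^m(x)$ and $b$ satisfy
\begin{equation}\label{place}
\|a+3Ev\|\le1,\qquad\|b_L-3Ev\|\le1 .
\end{equation}
Note that $a_L=F^n(x)$. Thus
\begin{equation}\label{max}
\xi(a_L)=\xi(x)+nc+M,\qquad\xi(F^n(b))=\xi(b)+nc+M .
\end{equation}
For $s\ge0$ define
\[
\alpha(s)=F^m(x-sv),\qquad\beta(s)=F^{-n}(F^n(b)+sv).
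\]
These paths start at $a$ and $b$. Each iterate of $F$ is at a bounded
distance from the identity, so $\alpha$ is unbounded and
$\xi(\beta(s))\to+\infty$. The excesses $e(x-sv,m)$ and $e(F^L(\beta(s)),m)$
are at most $M$. By (\ref{max}), this gives
\begin{equation}\label{tips}
\xi(\alpha(s))\le\xi(a_L)-Lc,\qquad\xi(F^L(\beta(s)))\ge\xi(b)+Lc .
\end{equation}
On the other hand, Lemma~\ref{scale}(a) and (\ref{place}) give
\begin{equation}\label{walls}
\xi(a_L)-Lc\le\xi(a)+E<-E,\qquad\xi(b)+Lc\ge\xi(b_L)-E>E .
\end{equation}
Finally, let $t\in[0,L]$. Apply Lemma~\ref{scale}(a), then (\ref{tips}) with
$s=0$, then (\ref{place}) and $c>2$:
\begin{equation}\label{fast}
\begin{aligned}
\xi(a_t)&\ge\xi(a_L)-(L-t)c-E\ge\xi(a)+tc-E\ge2t-5E,\\
\xi(b_t)&\le\xi(b)+tc+E\le\xi(b_L)-(L-t)c+E\le5E-2(L-t).
\end{aligned}
\end{equation}

\emph{Step 2: the paths meet.} We check the remaining hypotheses of
Lemma~\ref{cross}. By (\ref{fast}), $\xi(a_t)-\xi(b_t)\ge2L-10E>0$. Let $u$ be
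either unit vector orthogonal to $v$, and take $z$ from
Lemma~\ref{scale}(b). Then $|\xi(z_t)|\le E$ on $[0,L]$, so (i) follows from
(\ref{tips}) and (\ref{walls}).

If $\xi(a_t)=\xi(z_t)$, then $t\le3E$ by (\ref{fast}). Using (\ref{speed})
and (\ref{place}), we get
\[
\langle a_t,u\rangle\ge-1-K(3E+1)\ge-4KE,\qquad
\langle z_t,u\rangle\le4E-L/2\le-8KE .
\]
This proves (ii). Likewise, if $\xi(b_t)=\xi(z_t)$, then $L-t\le3E$, and
\[
\langle b_t,u\rangle\le1+K(3E+1)\le4KE,\qquad
\langle z_t,u\rangle\ge L/2-4E\ge8KE .
\]
This proves (iii). Therefore $\alpha(s)=\beta(s')$ for some $s,s'\ge0$.

\medskip
\emph{Step 3: the joined segment.} The equality $\alpha(s)=\beta(s')$ means
that $F^{m+n}(x-sv)=F^n(b)+s'v$. By (\ref{max}) and (\ref{walls}),
\begin{align*}
M\ge e(x-sv,m+n)&\ge\xi(F^n(b))-\xi(x)-(m+n)c\\
&=2M+Lc+\xi(b)-\xi(a_L)\\
&\ge2M-Lc .
\end{align*}
This is (\ref{goal}), and the theorem is proved. \qed

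\medskip
\noindent{\bf Remark (nearby maps).} The uniformity of $M_f$ uses two more
published facts. The homeomorphism group of a closed manifold is locally
contractible \cite{EK}. The rotation set of a torus homeomorphism is
continuous, in the Hausdorff metric, at every lift for which it has interior
\cite{MZ2}.

Normalize $F$ so that $\rho(F)$ contains the disc of radius $3$, and take $L$
so large that (a) and (b) hold with $E-1$ in place of $E$. Let $G$ be a lift
of a torus homeomorphism, uniformly close to $F$. By the first fact, its
isotopy $(G_t)$ can be chosen uniformly close to $(F_t)$ for $t\in[0,L]$. By
the second, the function $h$ of $G$ is uniformly close to that of $F$. So the
inequalities $h\ge2$, (\ref{speed}), (a) and (b) hold for $G$ with the same
$K$, $L$ and $E$, and the proof above gives the same bound $LK$.

\subsection{Proof of Theorem \ref{boyland}}

If $\rho(\mu)\in\partial\rho(F)$, then $\langle\rho(\mu),v\rangle=h(v)$ for
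some unit vector $v$. As $\mu$ has full support, Lemma~\ref{support} shows
that $\langle F^n(x)-x,v\rangle/n\to h(v)$ uniformly on $\R^2$. Then $\rho(F)$
is contained in a line, contrary to the hypothesis. \qed

\subsection{Proof of Corollary \ref{vertex}}

At a vertex, Lemma~\ref{support} applies to two linearly independent vectors
$v$, and this bounds the norm of $F^n(x)-x-n\rho(\mu)$. Now suppose that a
supporting line meets $\rho(F)$ only at $\rho(\mu)$. Every accumulation point
of the bounded sequence $(F^n(x)-x)/n$ lies in $\rho(F)$ by definition, and
on this line by Lemma~\ref{support}. So the sequence converges to
$\rho(\mu)$. \qed

\end{document}
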